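# Gravitational field of compact binaries throughout the near zone at third post-Newtonian order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the harmonic-coordinate metric of two non-spinning point masses at an arbitrary point of the near zone to third post-Newtonian (3PN) order, for any masses and any orbit. The cubic Poisson integrals, previously evaluated only at or near the particles, reduce to elementary functions and to derivatives of a single one-dimensional integral. The self-field terms are fixed by dimensional regularization. At the particles the result reproduces the known pole $11/3\varepsilon$ and the term $41\pi^2/32$ of the redshift. We also prove that the 3PN metric is not an elementary function of position, as Blanchet, Faye and Ponsot conjectured. It cannot even be built from algebraic functions by exponentials and indefinite integrals.

## I. Introduction

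This paper has two aims.

(1) To determine the metric of two point masses at any point of the near zone to 3PN order, that is, through $1/c^8$ in $g_{00}$, $1/c^7$ in $g_{0i}$ and $1/c^6$ in $g_{ij}$. This is the accuracy that governs the 3PN motion of test matter around a binary.

(2) To find which functions are needed to express it. Blanchet, Faye and Ponsot [1] obtained the 2.5PN metric in elementary form, and conjectured that no such form exists at 3PN order.

The 2.5PN metric is an ingredient of black-hole initial data and of approximate binary space-times [2]. The motion of the binary is now known far beyond that order, at 4.5PN in harmonic coordinates [3] and, for the local conservative part, at 6PN [4]. The field away from the particles has not kept pace. Blanchet and Faye [5] expressed the 3PN metric through nine potentials, but evaluated the cubic ones only at the particles. Their calculation was completed by dimensional regularization in [6]. Itoh [7] used local series for the terms that he could not integrate, and the 3PN metric of [8] is the regularized value on a world-line. The 4PN quadrupole moment was computed by a method that avoids the unknown potentials [9].

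Results valid at every point are available for the terms odd in $1/c$ through 3.5PN order [10], and for $N$ bodies at 2PN order [11,12]. The $G^2$ part of the 3PN three-body potential is also known [13]. To our knowledge, 2.5PN has remained the highest order at which the whole binary metric is known at an arbitrary point [14].

We find that the 3PN metric is an elementary function plus at most four derivatives of
$$N=\Delta^{-1}\!\left(\frac{\ln r_1}{r_2}\right)$$
and of its image under exchange of the bodies. Here $r_1$ and $r_2$ are the distances to the bodies, and $N$ is given by the single integral (5.4). The potentials are presented as explicit differential operators acting on explicit kernels. We do not expand the derivatives, and we leave one elementary quadrature, (5.10), in integral form.

Several tools come from earlier work. The quadratic kernels are those of [1,5]. An integral equivalent to our $\Phi$ occurs in [4] as a step towards a 6PN constant, and that paper also works in the rest frame of one body. The scaling relation in (5.3) is a position-space version of integration by parts [15]. The variables of Appendix A are suggested by Hostler's form of the Coulomb Green function [16]. Elliptic functions produced by weights $1/(2l+1)$ were met in the static two-body potential [17].

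Sections II and III recall the fluid metric and the point-mass model, and Section IV the compact and quadratic terms. Section V solves the cubic Poisson equations, and Section VI gives the cubic potentials. Section VII assembles the metric and isolates its transcendental part, which Section VIII proves to be non-elementary. The 1PN correction to the potential $\hat X$ is derived in Appendix A, and the self-field terms in Appendix B.

## II. The 3PN metric for general fluid systems

We set $G=1$, write $O(n)$ for $O(c^{-n})$, and use the densities $\sigma=(T^{00}+T^{ii})/c^2$, $\sigma_i=T^{0i}/c$ and $\sigma_{ij}=T^{ij}$. In harmonic coordinates the metric is [5,10]
$$
\begin{aligned}
g_{00}={}&-1+\frac{2V}{c^2}-\frac{2V^2}{c^4}+\frac8{c^6}\Big(\mathcal X+V_iV_i+\frac{V^3}6\Big)
+\frac{32}{c^8}\Big(\hat R_iV_i-\frac{V\hat X}2-\frac{VV_iV_i}2-\frac{V^4}{48}\Big)+O(10),\\
g_{0i}={}&-\frac{4V_i}{c^3}-\frac{8\hat R_i}{c^5}-\frac{16}{c^7}\Big(\hat Y_i+\frac{\hat W_{ij}V_j}2+\frac{V^2V_i}2\Big)+O(9),\\
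g_{ij}={}&\delta_{ij}\Big[1+\frac{2V}{c^2}+\frac{2V^2}{c^4}+\frac8{c^6}\Big(\hat X+V_kV_k+\frac{V^3}6\Big)\Big]+\frac{4\hat W_{ij}}{c^4}
+\frac{16}{c^6}\Big(\hat Z_{ij}+\frac{V\hat W_{ij}}2-V_iV_j\Big)+O(8),
\end{aligned}\tag{2.1}
$$
where $\mathcal X\equiv\hat X+4\hat T/c^2$. The potentials obey $\Box V=-4\pi\sigma$, $\Box V_i=-4\pi\sigma_i$ and
$$
\begin{aligned}
\Box\hat W_{ij}={}&-4\pi(\sigma_{ij}-\delta_{ij}\sigma_{kk})-\partial_iV\partial_jV,\\
\Box\hat R_i={}&-4\pi(V\sigma_i-V_i\sigma)-2\partial_kV\partial_iV_k-\tfrac32\partial_tV\partial_iV,\\
\Box\hat X={}&-4\pi V\sigma_{ii}+\hat W_{ij}\partial_{ij}V+2V_i\partial_t\partial_iV+V\partial_t^2V+\tfrac32(\partial_tV)^2-2\partial_iV_j\partial_jV_i,\\
\Box\hat Z_{ij}={}&-4\pi V(\sigma_{ij}-\delta_{ij}\sigma_{kk})-2\partial_{(i}V\partial_tV_{j)}+\partial_iV_k\partial_jV_k+\partial_kV_i\partial_kV_j-2\partial_{(i}V_k\partial_kV_{j)}\\
&-\delta_{ij}\big[\partial_kV_m(\partial_kV_m-\partial_mV_k)+\tfrac34(\partial_tV)^2\big],\\
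\Box\hat Y_i={}&-4\pi\big(-\sigma\hat R_i-\sigma VV_i+\tfrac12\sigma_k\hat W_{ik}+\tfrac12\sigma_{ik}V_k+\tfrac12\sigma_{kk}V_i\big)+\hat W_{kl}\partial_{kl}V_i-\partial_t\hat W_{ik}\partial_kV\\
&+\partial_i\hat W_{kl}\partial_kV_l-\partial_k\hat W_{il}\partial_lV_k-2\partial_kV\partial_i\hat R_k-\tfrac32V_k\partial_iV\partial_kV-\tfrac32V\partial_tV\partial_iV\\
&-2V\partial_kV\partial_kV_i+V\partial_t^2V_i+2V_k\partial_k\partial_tV_i,\\
\Box\hat T={}&-4\pi\big(\tfrac14\sigma_{ij}\hat W_{ij}+\tfrac12V^2\sigma_{ii}+\sigma V_iV_i\big)+\hat Z_{ij}\partial_{ij}V+\hat R_i\partial_t\partial_iV-2\partial_iV_j\partial_j\hat R_i\\
&-\partial_iV_j\partial_t\hat W_{ij}+VV_i\partial_t\partial_iV+2V_i\partial_jV_i\partial_jV+\tfrac32V_i\partial_tV\partial_iV\\
&+\tfrac12V^2\partial_t^2V+\tfrac32V(\partial_tV)^2-\tfrac12(\partial_tV_i)^2 .
\end{aligned}\tag{2.2}
$$
We need $V$ through $1/c^6$, $V_i$ through $1/c^4$, and $\hat W_{ij},\hat R_i,\mathcal X$ through $1/c^2$. The potentials $\hat Z_{ij}$ and $\hat Y_i$ are needed at leading order.

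The even part of the retarded integral is $\Box^{-1}=\sum_k(\partial_t/c)^{2k}\Delta^{-k-1}$, with the usual finite part at infinity [5,10]. The odd terms to be added through 3PN order are those of [1]. Two odd effects first combine into a function of time in the $1/c^8$ term of $g_{00}$. Such a function is changed at will by the harmonic gauge transformation $t\to t+f(t)/c^8+O(10)$, and we disregard it throughout.

The finite part adds no harmonic polynomial at infinity. For the cubic terms this has the following meaning. The sources of $\hat Y_i$ and $\hat T$ fall off like $r^{-4}$, and the solutions must vanish at infinity. The source of the $1/c^2$ term of $\hat X$ is ${\rm const}/r+O(r^{-2})$, and the solution must be ${\rm const}\times r+O(\ln r)$. These conditions determine the solutions, up to the function of time just mentioned.

## III. Application to point-like particles

The bodies have masses $m_a$ and positions $\mathbf y_a$. We measure positions from body 1:
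$$\mathbf r=\mathbf x-\mathbf y_1=r\mathbf n,\qquad \mathbf b=\mathbf y_2-\mathbf y_1=b\hat{\mathbf b},\qquad R=|\mathbf r-\mathbf b|,\qquad S=r+b+R .$$
Thus $r=r_1$, $R=r_2$ and $b=r_{12}$. Body 1 has velocity $\mathbf v$ and acceleration $\mathbf a$, body 2 has $\mathbf w$ and $\mathbf a'$, and $\mathbf u=\mathbf w-\mathbf v$. Parentheses denote scalar products, as in $(uv)$. We use the commuting operators
$$\mathbf P=\partial_{\mathbf r}+\partial_{\mathbf b}=-\partial_{\mathbf y_1},\qquad \mathbf k=-\partial_{\mathbf b}=-\partial_{\mathbf y_2},\qquad \mathbf K=\mathbf P+\mathbf k=\partial_{\mathbf r}.\tag{3.1}$$
The time derivative at fixed $\mathbf r$ is denoted by $D$. On a function of $\mathbf r$ and $\mathbf b$ it gives $D=-(uk)$ and $D^2=(uk)^2+(ak)-(a'k)$.

Body 1 contributes $\tilde\mu_1\delta_1$, $\mu_1v^i\delta_1$ and $\mu_1v^iv^j\delta_1$ to $\sigma$, $\sigma_i$ and $\sigma_{ij}$, where $\delta_1=\delta(\mathbf r)$ and
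$$\mu_1=m_1\big(g\,g_{\rho\sigma}v^\rho v^\sigma/c^2\big)_1^{-1/2},\qquad\tilde\mu_1=\mu_1(1+v^2/c^2).\tag{3.2}$$
Here $g$ is the determinant of the metric and $v^\rho=(c,\mathbf v)$.

We use dimensional regularization [6]. If a source contains at most two factors of the field of body 1, it can be treated near that body directly in three dimensions. One factor gives a smooth function times derivatives of an odd power of $r$, which is a Schwartz distribution. Two factors give a smooth function times even powers of $r$, possibly with a logarithm. These are defined by analytic continuation and have no pole, because the distribution $r^\lambda$ has poles only at odd $\lambda\le-3$. The Leibniz rule holds. With $\psi=1/r$ we have $\psi\delta_1=0$, $\psi^2=\Delta\ln r$ and
$$\partial_i\psi\,\partial_j\psi=\tfrac18(\partial_{ij}+\delta_{ij}\Delta)\psi^2,\qquad\psi\,\partial_{ij}\psi=\tfrac18(3\partial_{ij}-\delta_{ij}\Delta)\psi^2.\tag{3.3}$$
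Poles arise only in the terms with three factors of the same body, which are treated in Appendix B.

## IV. The compact and quadratic parts of potentials

A compact source $-4\pi e(t)\delta_a$ generates
$$U_a[e]=\sum_k\frac{\partial_t^{2k}(e\,r_a^{2k-1})}{(2k)!\,c^{2k}} .\tag{4.1}$$
Derivatives of $U_a$ can be taken out of any integral, since $\partial_iU_a[e]=-\partial_{y_a^i}U_a[e]$ and $\partial_tU_a[e]=U_a[\dot e]+\partial_{y_a^i}U_a[e\dot y_a^i]$.

Every product of two compact potentials in (2.2), including those containing the compact part of $\hat W_{ij}$, $\hat R_i$ or $\hat Z_{ij}$, is therefore integrated by
$$\Box^{-1}\big(U_1[e_1]U_2[e_2]\big)=e_1e_2\,g+\frac1{c^2}\Big[\partial_t^2(e_1e_2f)+e_2\partial_{t_1}^2(e_1f^{12})+e_1\partial_{t_2}^2(e_2f^{21})\Big]+O(4).\tag{4.2}$$
Here $\partial_{t_a}$ acts only on $e_a$ and $\mathbf y_a$. From now on $g=\ln S$, and
$$f=\tfrac16\,\mathbf r\cdot(\mathbf r-\mathbf b)\big(g-\tfrac13\big)+\tfrac1{12}(rb+Rb-rR).\tag{4.3}$$
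The functions $f^{12}$ and $f^{21}$ follow from $f$ by exchanging $\mathbf x$ with $\mathbf y_1$ and with $\mathbf y_2$ respectively. Up to normalization these are the kernels of [5], and they satisfy
$$\Delta g=\frac1{rR},\qquad\Delta f=g,\qquad\Delta f^{12}=\frac r{2R},\qquad\Delta f^{21}=\frac R{2r}.$$
When both factors belong to one body, we differentiate with two distinct world-lines, discard the terms odd in $b$, and let the world-lines coincide. The discarded terms carry a factor $b^{3-d}$ in $d$ dimensions, so they vanish by analytic continuation.

The coefficients $e_a$, including (3.2), involve the values of the potentials at the particles. The only cubic potential among them is $\hat X$ at leading order, known from [1]. These values have no poles and equal the Hadamard partie finie of each potential, products being formed afterwards. Indeed, a difference would require a self-field term of order $r^0$ with non-zero angular average. At these orders such a term is proportional to the Laplacian of the companion's Newtonian potential, which vanishes at body 1.

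Only the cubic sources remain to be integrated.

## V. The cubic kernels

### A. One transcendental function

Consider
$$N_\sigma=\frac1{2\sigma}\int_0^1dt\,\frac{r^\sigma t^{(\sigma-1)/2}-b^\sigma t^{-(\sigma+1)/2}}{|t\mathbf r-\mathbf b|},\qquad|\sigma|<1 .\tag{5.1}$$
The function $\Gamma=1/|t\mathbf r-\mathbf b|$ is harmonic away from $\mathbf r=\mathbf b/t$, and the numerator in (5.1) vanishes at that point. Moreover $\Delta(r^\sigma\Gamma)=\sigma r^{\sigma-2}(\sigma+1+2t\partial_t)\Gamma$. The Laplacian of the integrand is thus a total $t$-derivative, and
$$\Delta N_\sigma=r^{\sigma-2}/R .$$
Since $N_\sigma$ vanishes at infinity, it is the Poisson integral of this source. It is therefore symmetric in $\mathbf r$ and $\mathbf b$.

Let $r_<$ and $r_>$ be the smaller and the larger of $r$ and $b$, and let $\cos\theta=(n\hat b)$. Expansion in Legendre polynomials gives
$$N_\sigma=\frac1\sigma\sum_l\Big[\frac{r_<^\sigma}{2l+1+\sigma}-\frac{r_>^\sigma}{2l+1-\sigma}\Big]\frac{r_<^l}{r_>^{l+1}}{\rm P}_l(\cos\theta).\tag{5.2}$$
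This continues $N_\sigma$ analytically in $\sigma$, and shows that for even $\sigma$ its expansion at infinity contains no polynomial. We have
$$
\begin{gathered}
N_2=\frac R2,\qquad N_{-\sigma}=\frac{N_\sigma}{(rb)^{\sigma}},\qquad(2\mathbf b\cdot\partial_{\mathbf b}+1-\sigma)N_\sigma=\frac{b^\sigma-r^\sigma}{\sigma R},\\
P^2N_\sigma=(\sigma-1)(\sigma-2)N_{\sigma-2}.
\end{gathered}\tag{5.3}
$$
The first three relations are read off (5.2). In the last one, both sides solve the same Poisson equation and vanish at infinity for $1<\sigma<3$.

We define $N=\partial_\sigma N_\sigma|_{\sigma=2}$ and $\Phi=N_0$:
$$
\begin{aligned}
N&=\frac18\,{\rm Pf}\!\int_0^1\frac{dt}{|t\mathbf r-\mathbf b|}\Big\{r^2t^{1/2}\big[\ln(r^2t)-1\big]-b^2t^{-3/2}\big[\ln(b^2/t)-1\big]\Big\},\\
\Phi&=\frac12\int_0^1\frac{dt}{\sqrt t}\,\frac{\ln(tr/b)}{|t\mathbf r-\mathbf b|}.
\end{aligned}\tag{5.4}
$$
The symbol Pf means that $\int_0^1t^{-3/2}dt=-2$ and $\int_0^1t^{-3/2}\ln t\,dt=-4$. From (5.3) and the symmetry,
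$$K^2N=\frac{\ln r}R,\qquad k^2N=\frac{\ln b}R,\qquad P^2N=\Phi,\qquad P^2\Phi=\frac R{r^2b^2},\tag{5.5}$$
$$(2\mathbf b\cdot\partial_{\mathbf b}-1)N=\chi\equiv\frac R2+\frac{b^2(2\ln b-1)-r^2(2\ln r-1)}{4R}.\tag{5.6}$$

### B. The iterated integrals

The remaining difficulty is to find $\mathcal G_L=\Delta^{-1}(g\,\partial_L\psi)$ for a multi-index $L$ of length $l\ge1$. We start from $\mathbf b\cdot\partial_{\mathbf b}\,g=(b+R-r)/2R$ and from $g-\ln2b\to0$ as $b\to\infty$. They give
$$g=\ln2b-\frac12\int_1^\infty\frac{d\lambda}\lambda\Big[\frac{\lambda b-r}{|\mathbf r-\lambda\mathbf b|}-1\Big].\tag{5.7}$$
Furthermore $r\partial_L\psi=c_l\,\partial_{\langle L\rangle}\ln r$, where $c_l=-(2l-1)!!/(2l-2)!!$ and angle brackets denote the symmetric trace-free part.

After multiplication by $\partial_L\psi$, each term of (5.7) is a source whose solution we know. Hence
$$
\begin{gathered}
\mathcal G_L=\tfrac12\ln2b\;\partial_Lr-\tfrac14\delta_{l1}\hat b^i-\frac12\int_1^\infty\frac{d\lambda}\lambda F_L(\mathbf r,\lambda\mathbf b),\\
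F_L=b\,P_Lg-\tfrac12\partial_Lr-c_lP_{\langle L\rangle}N .
\end{gathered}\tag{5.8}
$$
The integral converges, because $F_L=O(\ln b/b)$ at large $b$ by (5.2) and the explicit form of $g$. The Laplacian may therefore be taken under the integral sign.

The condition at infinity is checked by splitting the integral at $\lambda b=r/2$ and using homogeneity and the multipole expansions. For $l\ge2$ this gives $\mathcal G_L=O(r^{-1}\ln^2r)$.

For $l=1$ the leading terms are $n^i(\frac12\ln r+{\rm const})$, and we must exclude a constant vector. The dipole coefficient of $g$ is $g_{(1)}=r_<^2/4r_>^2-r_</2r_>$. The angular average of $\mathcal G_i$ therefore increases by $-\frac13\hat b^i\int_0^\infty g_{(1)}dr/r=\hat b^i/4$ between $r=0$ and infinity. The integral in (5.8) vanishes at $r=0$, so the constant $-\hat b^i/4$ is the required one.

We now separate the transcendental part. Define
$$\mathcal O_L=c_l\sum_{j=0}^l\binom lj\frac{1}{2j-1}\;\partial_{\mathbf r}^{\langle i_1}\cdots\partial_{\mathbf r}^{i_{l-j}}\,\partial_{\mathbf b}^{i_{l-j+1}}\cdots\partial_{\mathbf b}^{i_l\rangle}.\tag{5.9}$$
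Commuting $\mathbf b\cdot\partial_{\mathbf b}$ through the $j$ derivatives $\partial_{\mathbf b}$ and using (5.6), we obtain
$$-c_lP_{\langle L\rangle}N=2\,\mathbf b\cdot\partial_{\mathbf b}\,\mathcal O_LN-\mathcal O_L\chi .$$
The first term on the right is a total derivative in (5.8). As $b\to\infty$, $\mathcal O_LN$ tends to zero for $l\ge2$, and $\mathcal O_iN+\hat b^i\ln b$ tends to zero. Consequently
$$
\begin{aligned}
\mathcal G_L={}&\mathcal O_LN+\tfrac12\ln2b\;\partial_Lr+\delta_{l1}\hat b^i\big(\ln b-\tfrac14\big)\\
&-\frac12\int_1^\infty\frac{d\lambda}\lambda\Big[b\,P_Lg-\tfrac12\partial_Lr-\mathcal O_L\chi-2\delta_{l1}\hat b^i\Big]_{\mathbf b\to\lambda\mathbf b}.
\end{aligned}\tag{5.10}
$$
This holds off the half-line $\mathbf r=\lambda\mathbf b$, $\lambda\ge1$, and extends to it by continuity.

The integral in (5.10) is elementary. Its integrand is rational in $\lambda$ and $R_\lambda=|\mathbf r-\lambda\mathbf b|$, except for the term $-\frac12\ln\lambda\;\omega$, where
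$$\omega=\big[\mathcal O_L(b^2/R)\big]_{\mathbf b\to\lambda\mathbf b}\,\frac{d\lambda}\lambda .$$
The variables $\lambda$ and $R_\lambda$ lie on a conic, and $\omega$ has no residues on it:

- At $R_\lambda=0$ the residue vanishes because $\omega$ is odd in $R_\lambda$.
- At $\lambda=0$ it is made of trace-free $j$-th derivatives of polynomials of degree $j$ in $\mathbf b$ that are divisible by $b^2$. These vanish.
- At $\lambda=\infty$ power counting leaves only $l=1$, for which the residue is $(\partial_{\mathbf r}-\partial_{\mathbf b})(b+\mathbf r\cdot\hat{\mathbf b})$ at $\mathbf r=0$. This is zero.

Thus $\omega$ has a rational primitive. One integration by parts leaves a rational differential on the conic, whose primitive is elementary. So $\mathcal G_L-\mathcal O_LN$ is an elementary function for every $l\ge1$.

## VI. The non-compact potentials

The cubic sources contain two fields of body 1 and one of body 2, or three fields of body 1, together with the images $1\leftrightarrow2$. We label the first kind $[112]$. It occurs in three arrangements, for which we omit the overall masses.

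*(i) A quadratic potential generated by both bodies multiplies a field of body 1.* Let $\mathbf p$ be the gradient acting on the outer factor $1/r$. Let $\mathbf q$ and $\mathbf k$ be the gradients acting on the inner factors $1/r$ and $1/R$, and put $\mathbf Q=\mathbf q+\mathbf k$. A polynomial $\Pi$ in these symbols then specifies a double Poisson integral $\mathcal H[\Pi]$. By the Leibniz rule it is evaluated by substituting $\mathbf q=\mathbf P-\mathbf p$ and using
$$\mathcal H[p_LP_Mk_J]=P_Mk_J\,\mathcal G_L .\tag{6.1}$$
Only $1\le l\le4$ occurs.

Time derivatives of the three factors are $-(vp)$, $-(vq)$ and $-(wk)$. The inner sources in (2.2) are thus represented by
$$
\begin{aligned}
\hat W_{ij}&\to-2q_{(i}k_{j)},\qquad\hat R_i\to\big[\tfrac32(vq)-2(wq)\big]k_i+\big[\tfrac32(wk)-2(vk)\big]q_i,\\
\hat Z_{ij}&\to2q_{(i}\big[w_{j)}(uk)-a'_{j)}\big]-2k_{(i}\big[v_{j)}(uq)+a_{j)}\big]+2(vw)q_{(i}k_{j)}+2(qk)v_{(i}w_{j)}+\zeta\delta_{ij},\\
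\zeta&=2(wq)(vk)-2(vw)(qk)-\tfrac32(vq)(wk).
\end{aligned}\tag{6.2}
$$
The polynomial for $\hat X$ is $-2(pq)(pk)$. That for $\hat T$ is
$$\hat Z_{ij}p_ip_j-(\hat Rp)\big[(vp)+2(vQ)\big]+\big[(vq)+(wk)\big]\hat W_{ij}p_iv_j .$$
That for $\hat Y_i$ reduces to $-2(pq)(pk)v_i+\mathcal Y_i$, where
$$\mathcal Y_i=Q_i\big[4(pk)(uq)-3(pq)(uk)\big]-(uk)\big[(pk)q_i+(pq)k_i\big].\tag{6.3}$$

*(ii) A quadratic potential generated by body 1 multiplies a field of body 2.* Put $\mathcal W_{ij}=-\frac18(P_iP_j+\delta_{ij}P^2)$, and write $\mathcal W_{kv}=\mathcal W_{ij}k_iv_j$, and so on. By (3.3), $\hat W_{ij}=\mathcal W_{ij}\ln r$, $\hat R_i=\frac12\mathcal W_{ij}v_j\ln r$ and
$$\hat Z_{ij}=\big[-a_{(i}P_{j)}+\tfrac12(v_iv_j-\delta_{ij}v^2)P^2-v^2\mathcal W_{ij}-\tfrac14\delta_{ij}\mathcal W_{vv}\big]\ln r .$$
The contributions to the potentials are then
$$
\begin{aligned}
\hat X&\to\mathcal W_{kk}N,\qquad\hat Y_i\to w_i\mathcal W_{kk}N+\tfrac18\big[k_i(uP)-P_i(uk)\big]\Phi,\\
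\hat T&\to\Big\{-(ak)(Pk)+\tfrac12\big[(vk)^2-v^2k^2\big]P^2-v^2\mathcal W_{kk}-\tfrac14k^2\mathcal W_{vv}\\
&\qquad-\big[\tfrac12(wk)+(wP)\big]\mathcal W_{kv}+(vP)\mathcal W_{kw}\Big\}N .
\end{aligned}\tag{6.4}
$$

*(iii) Three potentials $V$ or $V_i$ are multiplied together.* We sum over the three positions of body 2 and use (3.3). This gives
$$
\begin{aligned}
\hat Y_i&\to\big[\tfrac32\mathcal W_{ij}u_j+\tfrac34P_i(uk)-v_iP^2-(v_i+w_i)(Pk)\big]\Phi,\\
\hat T&\to\Big\{\tfrac12(uk)^2-\tfrac12(vk)^2-\tfrac38(vP)(wP)+\tfrac98(vw)P^2+\big[(vw)+v^2\big](Pk)\\
&\qquad+\tfrac32\mathcal W_{uv}+\tfrac34(vP)(uk)-\tfrac12(aP)-\tfrac12(a'k)\Big\}\Phi .
\end{aligned}\tag{6.5}
$$

At leading order, arrangements (i) and (ii) of $\hat X$ give the functions found in [1]:
$$
\begin{aligned}
X_H&=\frac1{2r^3}+\frac1{4b^3}+\frac1{4r^2b}+\frac R{2r^2b^2}-\frac R{2r^3b}-\frac{3R^2}{4r^2b^3}-\frac{R^2}{2r^3b^2}+\frac{R^3}{2r^3b^3},\\
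X_K&=\frac1{16r^2R}-\frac3{16b^2R}-\frac R{32r^2b^2}-\frac{(r^2-b^2)^2}{32r^2b^2R^3}.
\end{aligned}\tag{6.6}
$$
Their 1PN corrections are derived in Appendix A. Adding all the contributions, we obtain
$$\hat Y_i^{[112]}=m_1^2m_2\Big\{v_iX_H+w_iX_K+\mathcal H[\mathcal Y_i]+\big[\mathcal Z_i-v_iP^2-(v_i+w_i)(Pk)\big]\Phi\Big\},\tag{6.7}$$
$$
\begin{aligned}
\mathcal X^{[112]}=\tilde\mu_1^2\tilde\mu_2(X_H+X_K)+\frac{m_1^2m_2}{c^2}\Big\{&\mathcal B(X_H+X_K)+D^2X_D+X_a-4(vw)X_H-4v^2X_K\\
&+\mathcal H[\Pi]+\mathcal AN+\mathcal C\Phi\Big\}.
\end{aligned}\tag{6.8}
$$
The operators in these formulas are
$$
\begin{aligned}
\mathcal Z_i={}&\tfrac18k_i(uP)+\tfrac58P_i(uk)-\tfrac3{16}\big[P_i(uP)+u_iP^2\big],\\
\Pi={}&8(qk)(vp)(wp)+8(pq)\big[(up)(uk)-(a'p)\big]-8(pk)(ap)+4(v\mathcal Y)+4p^2\zeta,\\
\mathcal A={}&\tfrac18k^2\big[(vP)^2+v^2P^2\big]-4(ak)(Pk),\\
\mathcal C={}&2(uk)^2-2v^2k^2-\tfrac32(vP)(wP)+\tfrac92(vw)P^2+4\big[(vw)+v^2\big](Pk)\\
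&+4(v\mathcal Z)-2(aP)-2(a'k),\\
\mathcal B={}&(\mathbf v\cdot\mathbf r)\big(\tfrac12\mathbf v\cdot\partial_{\mathbf r}-\mathbf u\cdot\partial_{\mathbf b}\big)+(\mathbf v\cdot\mathbf b)\big(\mathbf u+\tfrac12\mathbf v\big)\cdot\partial_{\mathbf b}+\tfrac32v^2+(uv)-\tfrac12\mathbf a\cdot(\mathbf r-\mathbf b).
\end{aligned}\tag{6.9}
$$
The two remaining functions are
$$
\begin{aligned}
X_D={}&\frac{15}{32}\Psi-\frac\Phi8+\Big(\frac1r-\frac{\mathbf r\cdot\mathbf b}{3r^3}\Big)\ln\frac S{2b}+\Big(\frac1b-\frac{\mathbf r\cdot\mathbf b}{3b^3}\Big)\ln\frac S{2r}+\frac{(r^2-b^2)^2}{64r^2b^2R}\\
&-\frac{7r^2}{72b^3}-\frac r{3b^2}+\frac{10}{9b}+\frac{37}{36r}-\frac{11b}{24r^2}-\frac{5b^2}{36r^3}
+R\Big(\frac r{6b^3}-\frac7{24b^2}-\frac2{3rb}-\frac1{6r^2}+\frac b{6r^3}\Big)\\
&+R^2\Big(\frac1{72b^3}+\frac1{4rb^2}+\frac3{8r^2b}+\frac5{36r^3}\Big)-R^3\Big(\frac1{9rb^3}+\frac7{36r^3b}\Big)+\frac{R^5}{36r^3b^3},\\[2pt]
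\Psi={}&\Phi-\Big(\frac1{r^2}+\frac1{b^2}\Big)\Big(N+\frac R4\Big)+\frac R2\Big(\frac{\ln b}{r^2}+\frac{\ln r}{b^2}\Big),
\end{aligned}\tag{6.10}
$$
and
$$
\begin{aligned}
X_a={}&\frac13(aP)\frac gr+\mathbf a\cdot\mathbf r\Big[\frac{2\ln2b-1}{6r^3}-\frac5{8r^2b}-\frac1{24b^3}+\frac R{4r^3b}+\frac{R^2}{8r^2b^3}-\frac{R^3}{12r^3b^3}\Big]\\
&-\mathbf a\cdot\mathbf b\Big[\frac1{3rb^2}+\frac{(R-b)^2(R+b)}{12r^3b^3}\Big]\\
&+\frac1{48}(aP)(Pk)\frac{r^2\ln r-b^2\ln b}R+\frac18(ak)\frac{\ln(r/b)}R .
\end{aligned}\tag{6.11}
$$
At infinity $X_D=-r/8b^2+O(1)$, the other terms in the braces of (6.8) are $O(\ln r)$, and (6.7) tends to zero. The conditions of Section II are therefore met.

The terms with three fields of body 1 are derived in Appendix B:
$$
\begin{aligned}
\hat Y_i^{[111]}&=-\frac{m_1^3v_i}{4r^3},\\
\mathcal X^{[111]}&=\frac{\tilde\mu_1^3}{12r^3}+\frac{m_1^3}{c^2}\Big\{\frac{9v^2-(nv)^2}{8r^3}+\frac{(an)}{r^2}\Big[\frac{11}6\ln\frac r{r_1'}-\frac{5881}{5040}\Big]\Big\}.
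\end{aligned}\tag{6.12}
$$
Here $r_1'$ is the gauge constant that appears in the 3PN equations of motion of [5,6].

## VII. The 3PN metric of binary systems

The 3PN metric is (2.1), with each potential equal to the sum of the following parts and of their images $1\leftrightarrow2$:

- its compact part (4.1);
- its quadratic part (4.2);
- for $\hat Y_i$ and $\mathcal X$, the cubic parts (6.7), (6.8) and (6.12).

The cubic part of $\hat X$ at leading order is the limit $c\to\infty$ of that of $\mathcal X$. Accelerations may be eliminated with the 2PN equations of motion [1].

By Section V, every term is elementary apart from derivatives of $N$ and of its image. We now collect these derivatives, writing $\simeq$ for equality up to an elementary function. By (5.5), the operators $K^2$, $k^2$ and $P^4$ give elementary functions when they act on $N$. In $\mathcal H$ we use
$$2(pq)=P^2-p^2-q^2,\qquad2(pk)=K^2-P^2+q^2-Q^2,\qquad2(qk)=Q^2-q^2-k^2.\tag{7.1}$$
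A factor $p^2$ or $q^2$ produces a delta function, and hence an elementary term. A factor $Q^2$ cancels the inner integral and leaves a term of type (iii). After these reductions at most two factors $\mathbf p$ remain. For them we use $\mathcal H[1]\simeq0$, which follows from (A4), together with
$$\mathcal O_i=P_i+2k_i,\qquad\mathcal O_{ij}N\simeq\big[\tfrac32P_iP_j+6P_{(i}k_{j)}+4k_ik_j+\tfrac12\delta_{ij}P^2\big]N .$$
For example,
$$\mathcal H[\mathcal Y_i]\simeq\big[\tfrac14P_i(uP)-\tfrac34P_i(uk)-k_i(uP)-2k_i(uk)\big]\Phi .$$

Summing the terms, we find that $g_{ij}$ is elementary and that
$$
\begin{aligned}
g_{0i}&\simeq-\frac{16m_1^2m_2}{c^7}\,\mathcal T_i+1\leftrightarrow2,\\
g_{00}&\simeq\frac{8m_1^2m_2}{c^8}\Big\{D^2\Big[\frac{75}{32}\Phi-\frac{15}{32}\Big(\frac1{r^2}+\frac1{b^2}\Big)N\Big]-4D\big[\mathbf u\cdot(\partial_{\mathbf r}-\partial_{\mathbf b})\Phi\big]+4(v\mathcal T)\Big\}+1\leftrightarrow2,\\
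\mathcal T_i&=\big[\tfrac1{16}P_i(uP)-\tfrac18P_i(uk)-\tfrac78k_i(uP)-2k_i(uk)\big]\Phi .
\end{aligned}\tag{7.2}
$$
The accelerations enter only through $\mathbf a'-\mathbf a$. The velocity $\mathbf v$ enters only through $\mathbf u$ and through the term $4(v\mathcal T)$ required by a boost. Neither property was imposed.

A sharper test is provided by the value at body 2. Near that body, $N_\sigma$ is the sum of a harmonic function and of $R$ times an analytic function, as one sees by solving the Poisson equation in powers of $\mathbf r-\mathbf b$. By (5.3) the harmonic part has degree $(\sigma-1)/2$ in $\mathbf b$, and hence also in $\mathbf r$. It is axisymmetric, and its value at $\mathbf r=\mathbf b$ follows from (5.1) and the reflection formula for the digamma function. It therefore equals
$$-\frac\pi{2\sigma}\tan\frac{\pi\sigma}2\;(rb)^{(\sigma-1)/2}\,{\rm P}_{(\sigma-1)/2}(\cos\theta).$$
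The harmonic parts of $\Phi$ and $N$ are thus
$$\Phi_\pi=-\frac{\pi^2}4\frac{{\rm P}_{-1/2}(\cos\theta)}{\sqrt{rb}},\qquad N_\pi=-\frac{\pi^2}8\sqrt{rb}\;{\rm P}_{1/2}(\cos\theta).\tag{7.3}$$

We insert these in (7.2), with ${\rm P}_\nu=1-\nu(\nu+1)\theta^2/4+\dots$ and $m=m_1+m_2$. At $\mathbf r=\mathbf b$ we obtain
$$
\begin{aligned}
(g_{0i})_\pi&=\frac{3\pi^2m_1^2m_2}{4c^7b^3}\big(u_i-3\dot b\,\hat b_i\big),\qquad(g_{00})_\pi=\frac{\pi^2m_1^2m_2}{16c^8b^3}\,\Theta,\\
\Theta&=47(u^2-3\dot b^2)-\frac{30m}b-24\big[(uv)-3\dot b\,(v\hat b)\big].
\end{aligned}\tag{7.4}
$$
On a circular orbit $\dot b=0$ and $u^2=m/b$, so that
$$\Big(g_{00}+\frac2cg_{0i}w^i\Big)_\pi=\frac{47-30+24}{16}\,\frac{\pi^2m_1^2m_2m}{c^8b^4}=\frac{41\pi^2}{16}\,\frac{m_1^2m_2m}{c^8b^4}.\tag{7.5}$$
For $m_2\ll m_1$, half of this is the known $\pi^2$ term of the self-force redshift, with coefficient $41\pi^2/32$ [8]. The agreement tests the transcendental parts of all three cubic potentials.

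## VIII. Absence of an elementary form

A function of one variable is called *Liouvillian* if it is obtained from rational functions by finitely many algebraic operations, exponentials and indefinite integrals. Elementary functions and polylogarithms of algebraic arguments are Liouvillian. We use the following known facts [18]. A Liouvillian function can be continued along almost every path, its continuations are Liouvillian, and its monodromy group has a solvable subgroup of finite index.

Fix the masses, positions and velocities, with $m_1m_2\ne0$ and $\Theta\ne0$. This includes every circular orbit in the center-of-mass frame, where $\Theta=(17+24m_2/m)u^2$. We show that *the $1/c^8$ term of $g_{00}$, restricted to a generic straight line passing near body 1, is not Liouvillian.* In particular it is not an elementary function of $\mathbf x$.

Suppose the contrary. Write the braces in (7.2) as $\mathcal L_1\Phi+\mathcal L_2N$, where $\mathcal L_1$ and $\mathcal L_2$ are differential operators with rational coefficients. Then the sum of this expression and of its image, weighted by the masses, is Liouvillian on the line. We allow the parameter of the line to be complex.

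First we isolate the logarithm at body 1. Put
$$I_\nu=\int_0^1\frac{t^{\nu-1}dt}{|t\mathbf r-\mathbf b|}.$$
By (5.4), near $\mathbf r=0$ the functions $\Phi-\frac12I_{1/2}\ln r$ and $N-\frac14r^2I_{3/2}\ln r$ are analytic, as are the $I_\nu$. The images of $\Phi$ and $N$ are analytic in $\mathbf r$ and $r$ there, by the local form found in Section VII. We continue twice around a nearby complex zero of $r^2$. This restores $r$ and adds $2\pi i$ to $\ln r$. Taking the difference of the two determinations shows that
$$F=\tfrac12\mathcal L_1I_{1/2}+\tfrac14\mathcal L_2\big(r^2I_{3/2}\big)$$
is Liouvillian.

Next we pass to complete integrals. The $I_\nu$ are incomplete integrals, of the first and second kinds, on the elliptic curve $y^2=t\,|t\mathbf r-\mathbf b|^2$. At a complex zero of $R^2$ their end point $t=1$ meets a branch point. We continue once around such a zero and add the two determinations. This replaces $I_\nu$ by its period $\Omega_\nu(\gamma)$ over a cycle $\gamma$ through $t=0$ and that branch point. The cycle joins two distinct branch points, so it is non-zero in homology. Hence
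$$F(\gamma)=\tfrac12\mathcal L_1\Omega_{1/2}(\gamma)+\tfrac14\mathcal L_2\big[r^2\Omega_{3/2}(\gamma)\big]$$
is Liouvillian.

Derivatives of periods are combinations of periods. Therefore $F(\gamma)=A_1\Omega_{1/2}(\gamma)+A_2\Omega_{3/2}(\gamma)$, with algebraic coefficients that do not depend on $\gamma$. For the cycle $\gamma_0$ that shrinks as $\theta\to0$, the Mehler–Dirichlet formula gives
$$\Omega_\nu(\gamma_0)={\rm const}\times r^{-\nu}b^{\nu-1}{\rm P}_{\nu-1}(\cos\theta),$$
with the same constant for both values of $\nu$. By (7.3), $F(\gamma_0)$ is proportional to $\mathcal L_1\Phi_\pi+\mathcal L_2N_\pi$. Its value at body 2 is proportional to $\Theta$, which is not zero. Thus $F(\gamma_0)$ does not vanish identically on a generic line.

The modulus of the elliptic curve depends only on $\cos\theta$, and it varies along the line. The loops that fix the algebraic coefficients therefore act on cycles through a subgroup of finite index in $SL(2,\mathbb Z)$. This action is irreducible on the complex homology. The linear map $\gamma\mapsto F(\gamma)$ is equivariant and non-zero, hence injective.

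It follows that the monodromy group of $F(\gamma)$ has a subgroup which maps onto a subgroup of finite index in $SL(2,\mathbb Z)$. The latter contains a non-abelian free group, so the monodromy group has no solvable subgroup of finite index. This contradiction proves the statement, and with it the conjecture of [1].

## Appendix A: The 1PN correction to the cubic part of $\hat X$

### 1. Passage to the frame of body 1

Put $\boldsymbol\eta=-\mathbf a/2$, $B_0=(\mathbf v\cdot\mathbf r)(\frac12\mathbf v\cdot\partial_{\mathbf r}-D)$ and $B=B_0+\boldsymbol\eta\cdot\mathbf r$. From $\partial_t=D-\mathbf v\cdot\partial_{\mathbf r}$ we get $\partial_t^2=[\Delta,B]+D^2$. Up to $O(4)$ it follows that
$$\Box\Big(1+\frac B{c^2}\Big)=\Big(1+\frac B{c^2}\Big)(\Delta-\Lambda),\qquad\Lambda\equiv\frac{D^2}{c^2}.\tag{A1}$$
Direct differentiation of (4.1) gives, to the same order,
$$
\begin{aligned}
U_1[1]&=\Big(1+\frac{B_0+v^2/2}{c^2}\Big)\tilde\psi,&\tilde\psi&=\frac1r\Big(1+\frac{\boldsymbol\eta\cdot\mathbf r}{c^2}\Big),\\
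U_2[1]&=\Big(1+\frac{B+C}{c^2}\Big)h_\Lambda,&h_\Lambda&=\frac1R+\frac{\Lambda R}2,
\end{aligned}\tag{A2}
$$
where $C=(\mathbf v\cdot\mathbf b)(\mathbf u+\frac12\mathbf v)\cdot\partial_{\mathbf b}+(uv)+\frac12v^2-\boldsymbol\eta\cdot\mathbf b$.

The operator $B_0$ is a derivation, and $C$ acts only on $\mathbf b$. They can therefore be moved through the products and through both inverse d'Alembertians. This produces the overall operator $\mathcal B=B+C+v^2$ of (6.8). The $1/c^2$ corrections to the masses contribute only the factor $\tilde\mu_1^2\tilde\mu_2$.

Commuting with the gradients changes $\mathbf p$ into $\mathbf p+\mathbf v(vp)/2c^2$, and likewise for $\mathbf q$. It also changes $\mathbf k$:
$$\mathbf k\to\mathbf k+\frac{\mathbf v\big[\frac12(vk)+(uk)\big]+\boldsymbol\eta}{c^2}.$$
The velocity terms in these shifts contribute
$$-2\mathcal H\big[(pk)(vp)(vq)+(pq)(vp)(wk)\big]+2(wk)\mathcal W_{kv}N .\tag{A3}$$
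Added to four times the terms of $\hat T$ in Section VI, they give $-4(vw)X_H-4v^2X_K+\mathcal H[\Pi]+\mathcal AN+\mathcal C\Phi$.

It remains to find the terms linear in $\Lambda$ and in $\boldsymbol\eta$. Since $\Lambda$ acts only on $\mathbf b$, it can be treated as a number.

### 2. The kernels

Put $A=r+b$ and $\mathbf z=b\mathbf r+r\mathbf b$. For a function $F(A,R)$,
$$
\begin{aligned}
\Delta F&=F_{AA}+F_{RR}+\frac2R(F_R+AF_{AR})+\frac1r\Big[2F_A+\frac{R^2-A^2}RF_{AR}\Big],\\
P^2F&=\frac1{rb}\,\partial_A\big[(A^2-R^2)F_A\big].
\end{aligned}
$$
Define
$$
\begin{aligned}
G&=A\Big(\frac g2-\frac14\Big)-\frac R2,\qquad g^\Lambda=\frac{R^2g}6+\frac{A^2}{12}-\frac{5R^2}{36},\\
G^\Lambda&=\frac{A(A^2+3R^2)}{72}\,g+\frac{5A^3}{864}-\frac{A^2R}{72}-\frac{13AR^2}{288}-\frac{5R^3}{108},\\
g^\eta&=\boldsymbol\eta\cdot\Big[(\mathbf r+\mathbf b)\frac g3-\frac{\mathbf z}{3S}\Big],\\
G^\eta&=\boldsymbol\eta\cdot\Big[(\mathbf r+\mathbf b)\Big(\frac{2G}3+\frac A{12}\Big)-\frac{\mathbf z}6\Big(g+\frac AS\Big)\Big].
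\end{aligned}\tag{A4}
$$
Substitution shows that
$$
\begin{gathered}
\Delta G=\frac gr,\qquad\Delta g^\Lambda=g+\frac R{2r},\qquad\Delta G^\Lambda=G+\frac{g^\Lambda}r,\\
\Delta g^\eta=\frac{(\eta n)}R,\qquad\Delta G^\eta=(\eta n)g+\frac{g^\eta}r .
\end{gathered}
$$
So $g+\Lambda g^\Lambda+g^\eta/c^2$ is the inner scalar integral and $G+\Lambda G^\Lambda+G^\eta/c^2$ is the outer one. After the derivatives that form $\hat W_{ij}$ and $D^2$ are applied, the inner kernel leaves no polynomial at infinity, as the finite part requires.

For the contact terms we need the parts of the inner kernels that are smooth at $\mathbf r=0$. To first order in $\mathbf r$, with $\ell=\ln2b$, they are
$$
\begin{aligned}
g&\to\ell-\frac{\mathbf r\cdot\mathbf b}{2b^2},\qquad g^\Lambda\to b^2\Big(\frac\ell6-\frac1{18}\Big)+\mathbf r\cdot\mathbf b\Big(\frac7{36}-\frac\ell3\Big),\\
g^\eta&\to\frac\ell3\,\boldsymbol\eta\cdot(\mathbf r+\mathbf b)-\frac{\boldsymbol\eta\cdot\mathbf r}6-\frac{(\boldsymbol\eta\cdot\mathbf b)(\mathbf r\cdot\mathbf b)}{6b^2}.
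\end{aligned}\tag{A5}
$$

### 3. The term in $\Lambda$

By (7.1),
$$-2(pq)(pk)=\tfrac12P^2\big(P^2-K^2-q^2+Q^2\big)+(p^2+q^2)(pk).\tag{A6}$$
This identity is unchanged if $\Lambda$ is subtracted from both $K^2$ and $Q^2$. Each square other than $P^2$ then cancels one propagator. At order $\Lambda^0$ the result is
$$\tfrac12P^2\Big[P^2G-\frac gr-\frac{\ln2r}b+\Phi\Big]+\frac{\mathbf r\cdot\mathbf b}{r^3b^2}-\frac1{2rb^2}+\frac{\mathbf r\cdot\mathbf b}{2r^2b^3}.$$
This equals $X_H$, in agreement with [1].

At first order in $\Lambda$ we use $P^2g^\Lambda=r/2b+b/2r+1$ and (A5). The result is
$$
\begin{aligned}
&\tfrac12P^2\Big[P^2G^\Lambda-\frac{g^\Lambda}r-\Big(\frac b2+\frac{r^2}{6b}\Big)\ln2r+\frac{r^2}{18b}-\frac r2\Big]+\frac\Psi2\\
&\quad+\frac{\mathbf r\cdot\mathbf b}{r^3}\Big(\frac\ell3+\frac1{18}\Big)-\frac{\ell-\frac14}r-\frac{\mathbf r\cdot\mathbf b}{2rb^2}-\frac r{4b^2}-\frac{\mathbf r\cdot\mathbf b}{4r^2b}+\frac{\mathbf r\cdot\mathbf b}{4b^3}.
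\end{aligned}\tag{A7}
$$
The last term is harmonic, and its coefficient removes the term linear in $\mathbf r$ at infinity.

The function $\Psi$ comes from the $Q^2$ term. The coefficient of $\Lambda$ in $(\Delta-\Lambda)^{-1}(r^{\sigma-2}h_\Lambda)$ is
$$M_\sigma=\frac{(r^2+b^2)N_\sigma+(r^\sigma+b^\sigma)R/\sigma}{2\sigma+4}-\frac{N_{\sigma+2}}\sigma .$$
Indeed (5.3) gives $\Delta M_\sigma=N_\sigma+r^{\sigma-2}R/2$. Then $\Psi=P^2M_0=2M_{-2}$. Taking the limit with $N_{-\sigma}=(rb)^{-\sigma}N_\sigma$ yields the expression in (6.10).

For arrangement (ii), let $N_\Lambda=(\Delta-\Lambda)^{-1}(h_\Lambda\ln r)$ and $\Phi_\Lambda=P^2N_\Lambda$. The identity $2(Pk)=K^2-k^2-P^2$ and the symmetry in $\mathbf r$ and $\mathbf b$ give
$$
\begin{gathered}
2(Pk)N_\Lambda=h_\Lambda\ln\frac rb-\Phi_\Lambda,\qquad2(Pk)\Phi_\Lambda=\Big(\frac1{r^2}-\frac1{b^2}\Big)h_\Lambda-P^2\Phi_\Lambda,\\
k^2\Phi_\Lambda=\frac{h_\Lambda}{b^2}+\Lambda\Phi_\Lambda .
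\end{gathered}
$$
The coefficient of $\Lambda$ in $\mathcal W_{kk}N_\Lambda$ is therefore
$$-\frac18\Big[\frac R{b^2}-\frac{(r^2-b^2)^2}{8r^2b^2R}+\frac\Psi4+\Phi\Big].\tag{A8}$$
The sum of (A7) and (A8) is $X_D$.

### 4. The term in $\boldsymbol\eta$

We have $\Delta\tilde\psi=-4\pi\delta_1+2\boldsymbol\eta\cdot\partial\psi/c^2$. In (A6), the factors $p^2$ and $q^2$ thus differ from contact terms by $2(\eta p)/c^2$ and $2(\eta q)/c^2$. Together with the shift of $\mathbf k$, these differences give
$$(\eta P)\big(K^2-2P^2+q^2-Q^2\big)+(p^2+q^2)(\eta p).$$
The term $-(\eta P)\Phi$ that arises here cancels the $Q^2$ term of (A6). With (A5), arrangement (i) becomes
$$
\begin{aligned}
&\tfrac12P^2\Big[P^2G^\eta-(\eta n)g-\frac{g^\eta}r-\frac{\boldsymbol\eta\cdot\mathbf r\,\ln r}{3b}\Big]+(\eta P)\Big[\frac gr-2P^2G+\frac{\ln r}b\Big]\\
&\quad+\boldsymbol\eta\cdot\mathbf r\Big[\frac1{2r^2b}+\frac{\mathbf r\cdot\mathbf b}{6r^2b^3}-\frac{2\ell}{3r^3}\Big]+\boldsymbol\eta\cdot\mathbf b\Big[\frac{2\ln r}{3b^3}+\frac{\mathbf r\cdot\mathbf b}{3r^3b^2}+\frac1{2rb^2}\Big].
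\end{aligned}\tag{A9}
$$
Carrying out the derivatives gives the first two lines of (6.11).

In arrangement (ii), the acceleration term of the self-potential $\hat W_{ij}$ is
$$\frac1{4c^2}\Big[(aP)P_iP_j\,\Delta^{-1}\ln r+a_{(i}P_{j)}\ln r\Big].$$
The shift of $\mathbf k$ adds $-\mathcal W_{ak}N/c^2$. The operators combine into $2(Pk)+P^2=K^2-k^2$, and this gives the last line of (6.11).

## Appendix B: The cubic self-field terms

For uniform motion, the metric in any dimension is the boost of the static one. At order $m_1^3$ the static metric involves only the leading parts of $V$, $\hat W_{ij}$ and $\hat X$. These have finite limits as $d\to3$, and contribute $2m_1^3/c^6r^3$ to $g_{00}$ and $2m_1^3n_in_j/c^6r^3$ to $g_{ij}$. The boost produces the terms
$$g_{0i}\supset-\frac{2m_1^3\,[v_i+(nv)n_i]}{c^7r^3},\qquad g_{00}\supset\frac{m_1^3\,[2v^2-(nv)^2]}{c^8r^3}.$$
For one body, Section IV gives
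$$V=\frac{m_1}r\Big[1+\frac{4v^2-(nv)^2}{2c^2}\Big],\qquad\hat R_i=\frac{m_1^2\,[(nv)n_i-v_i]}{8r^2},$$
and the quadratic parts of $\hat W_{ij}$ and $\hat X$ are $m_1^2(n_in_j-\delta_{ij})/4r^2$ and $m_1^2[(nv)^2-v^2]/8r^2$. Comparison with (2.1) then gives the velocity terms of (6.12).

For the acceleration term we may set $\mathbf v=0$. Put $s=d-2=1+\varepsilon$ and $\kappa=(s+1)/2s$. The cubic self-terms of the $d$-dimensional equations of [6] reduce to
$$
\begin{gathered}
\Box\hat W_{ij}=-\kappa\,\partial_iV\partial_jV,\qquad\Delta\hat Z_{ij}=-2\kappa^2Va_{(i}\partial_{j)}V,\\
\Box\mathcal X=\hat W_{ij}\partial_{ij}V+\frac4{c^2}\Big(\hat Z_{ij}\partial_{ij}V+\frac{\kappa^2}2V^2\partial_t^2V\Big).
\end{gathered}\tag{B1}
$$
Here $V=Mr^{-s}(1+\boldsymbol\eta\cdot\mathbf r/c^2)$. In terms of the regularization scale $\ell_0$ and of $\bar q=4\pi e^{\gamma_E}$,
$$M^2r^{-2\varepsilon}=m_1^2\Big[1+\varepsilon-2\varepsilon\ln\frac{r\bar q^{1/2}}{\ell_0}+O(\varepsilon^2)\Big].$$

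We solve (B1) with $\Delta(r^p\hat n_L)=(p-l)(p+l+s)r^{p-2}\hat n_L$, where $\hat n_L=n_{\langle L\rangle}$. This gives $\hat Z_{ij}=-\kappa^2M^2a_{(i}n_{j)}r^{1-2s}/(2-s)$ and
$$\hat W_{ij}=\frac{\kappa M^2}{r^{2s}}\Big\{\omega_0(s^2n_in_j-\delta_{ij})+\frac r{c^2}\big[\omega_1(\eta n)n_in_j+\omega_2\eta_{(i}n_{j)}\big]\Big\},$$
where we omit a $1/c^2$ trace term that does not contribute. The coefficients are
$$\omega_0=\frac1{2(s+1)(2-s)},\qquad\omega_1=\frac{s^2(3-s)}{(s+1)(2-s)(4-s)},\qquad\omega_2=\frac{2\omega_1-2\omega_0s^2-s}{s(2-s)}.$$
The leading cubic term of $\hat X$ is $\kappa sM^3r^{-3s}/[12(2-s)]$. Including its second time derivative, the $1/c^2$ part of $\Delta\mathcal X$ is $M^3(an)r^{-3s-1}$ times
$$-\frac{\kappa s}2\Big[(s+1)(\omega_1+\omega_2)+\frac{1-s}2\Big]+\kappa^2s\Big[2-\frac{4(s+1)}{2-s}\Big]=-\frac{11}2-\frac{34}3\varepsilon+O(\varepsilon^2).\tag{B2}$$
Inverting the Laplacian divides this by $6s\varepsilon$, so that
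$$4\mathcal X\supset-\Big(\frac{11}{3\varepsilon}+\frac{35}9\Big)\frac{M^3(an)}{c^2\,r^{2+3\varepsilon}}.\tag{B3}$$

Reference [6], Eq. (1.13), shows that the renormalized world-line obeys the standard 3PN equations of motion when the bare one is displaced from it by
$$\boldsymbol\xi_1=\frac{11m_1^2}{3c^6}\Big[\frac1\varepsilon-2\ln\frac{r_1'\bar q^{1/2}}{\ell_0}-\frac{327}{1540}\Big]\mathbf a .\tag{B4}$$
This displacement adds $sM(n\xi_1)r^{-2-\varepsilon}$ to $V$. In the combination $V+4\mathcal X/c^4$ that enters $g_{00}$, the pole and $\ell_0$ cancel. What remains is
$$\frac{11m_1^3(an)}{3c^6r^2}\Big[2\ln\frac r{r_1'}-\frac{35}{33}-\frac{327}{1540}\Big].$$
Assigning this term to $4\mathcal X/c^4$ completes the derivation of (6.12).
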